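\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\parindent=0pt

\title[Solitons for the massive-massless DKG system]{Solitons and failure of large data scattering for the massive-massless Dirac--Klein-Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
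We study the 3D Dirac--Klein-Gordon (DKG) system with a massless Dirac field and a massive scalar field. Its localized solutions are known to scatter when the Dirac field is small, however large the scalar field is. We show that scattering fails for large Dirac fields: the system has a smooth nonzero stationary solution of finite charge and energy. No such solution has a plane of symmetry. For the proof we construct real scalar potentials for which the massless Dirac operator has a zero mode, and we minimize the energy among them.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Model problem and main results}

This paper concerns the long-time behavior of large solutions when a massless field interacts with a massive one. For the Dirac--Klein-Gordon (DKG) model, Cai--Dong--Li--Zhao \cite{CDLZ} obtained global existence and linear scattering with an arbitrarily large scalar field and a small Dirac field, and they proposed to look next at data for which both fields are large. We prove that there is no scattering theorem for general large data in Sobolev spaces, because the two fields can bind into a soliton.

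\smallskip
$\bullet$ \textbf{Model}: Dirac--Klein-Gordon equations with a massless Dirac field in $\R^{1+3}$.

The unknowns are a spinor $\psi:\R^{1+3}\to\C^4$ and a scalar $v:\R^{1+3}\to\R$, subject to
\begin{equation}\label{eq:DKG}
\left\{\begin{aligned}
&-i\gamma^\mu\partial_\mu\psi=v\psi,\\
&-\Box v+v=\psi^*\gamma^0\psi.
\end{aligned}\right.
\end{equation}
Here $\Box=-\partial_t^2+\Delta$, and the Dirac matrices are given in Section \ref{SS:notation}. This is Model II of \cite{CDLZ}. It conserves the charge $\int|\psi|^2\dd x$ and the energy
\begin{equation}\label{eq:energy}
\mathcal E=\int_{\R^3}\Big(\re\,\psi^*\gamma^0(-i\gamma^a\partial_a-v)\psi+\tfrac12\big(|\partial_tv|^2+|\nabla v|^2+v^2\big)\Big)\dd x.
\end{equation}
A solution is called \emph{stationary} if it does not depend on $t$.

\begin{theorem}[Solitons for DKG with a massless Dirac field]\label{thm:main}
The DKG equations \eqref{eq:DKG} admit a stationary solution $(\psi,v)$, with $\psi\neq0$ and $v\neq0$, which belongs to $H^s(\R^3)$ for every $s$ and decays as
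\begin{equation}\label{est:decay}
|\psi(x)|\leq C\langle x\rangle^{-2},\qquad |v(x)|\leq C\langle x\rangle^{-4}.
\end{equation}
In addition, the following statements hold.
\begin{enumerate}
\item Neither of the two fields scatters linearly.
\item The solution has the least energy among nonzero stationary solutions in $H^1\times H^1$, and its charge can be prescribed to be any sufficiently large number.
\item No nonzero stationary solution in $H^1\times H^1$ has a scalar field invariant under the reflection in a plane. In particular, $v$ is never radial or axisymmetric.
\end{enumerate}
\end{theorem}

\begin{remark}
Solitons of DKG were known only when the Dirac field has a mass $M>0$, where they are bound states with frequency in the spectral gap $(-M,M)$. For \eqref{eq:DKG} there is no gap, and the usual symmetric ansatz produces no stationary solution by (iii). Lorentz transformations turn our solution into traveling waves of any speed less than one. The phenomenon needs the mass of the scalar field; see Remark \ref{rem:massless}.
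\end{remark}

\begin{remark}
Multiplying the stationary data by a cut-off equal to $1$ on $\{|x|\leq R\}$ gives data in $C_c^\infty$, bounded in every $H^s$ uniformly in $R\geq1$. As long as it exists, the corresponding solution is stationary in $\{|x|+|t|\leq R\}$. So even for compactly supported data, there is no decay estimate with constants depending only on Sobolev norms.
\end{remark}

\begin{remark}
We do not decide whether all smooth solutions of \eqref{eq:DKG} are global. Also, the decay \eqref{est:decay} is weaker than the weights imposed on the data in \cite{CDLZ}, and we do not construct a non-scattering solution in that weighted class.
\end{remark}

Theorem \ref{thm:main} rests on a linear result. Let $D=\sigma\cdot\nabla$, where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices.

\begin{theorem}[Zero modes for real scalar potentials]\label{thm:zero}
Consider the equation $Dw=vw$ for $w\in H^1(\R^3;\C^2)$.
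\begin{enumerate}
\item There is a real $v\in C_c^\infty(\R^3)$ for which it has a nonzero solution.
\item If $v\in H^1(\R^3)$ is real and invariant under the reflection in a plane, then its only solution is $w=0$.
\end{enumerate}
\end{theorem}

\subsection{Brief discussion on related results}
The small data theory of DKG in three dimensions includes the works of Bachelot \cite{Bache}, Wang \cite{Wang}, Bejenaru--Herr \cite{BH} and Zhang \cite{Zhang}. For large data, global existence holds in one dimension by Chadam \cite{Chadam} and in two dimensions by Gr\"unrock--Pecher \cite{GP}. In three dimensions it is open; see Borges \cite{Borges} for a recent account. Special classes of large global solutions were found by Chadam--Glassey \cite{CG} and Candy--Herr \cite{CH2}, and conditional scattering results are proved in \cite{CH1}. The theorem of \cite{CDLZ} was motivated by the results of Klainerman--Wang--Yang \cite{KWY} and Fang--Wang--Yang \cite{FWY} on the massive Maxwell-Klein-Gordon equations.

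The closest earlier result to Theorem \ref{thm:main} is the construction of standing waves by Esteban--Georgiev--S\'er\'e \cite{EGS}, which uses a positive Dirac mass and a radial scalar field; see also the numerical study \cite{CRR}. Zero modes of the Dirac operator on $\R^3$ were discovered by Loss--Yau \cite{LY} for magnetic fields. Their construction goes through $Dw=vw$ with $v$ purely \emph{imaginary}, which is a self-adjoint problem. The equation with \emph{real} $v$ is not self-adjoint, and we know of no earlier example of a decaying solution. Minimizing the field energy over fields with a zero mode is an idea of Fr\"ohlich--Lieb--Loss \cite{FLL}, from the stability of matter.

\subsection{Key strategies and ideas}
Stationary solutions of \eqref{eq:DKG} correspond to solutions of
\begin{equation}\label{eq:static}
Dw=vw,\qquad Dz=-vz,\qquad -\Delta v+v=\re(z^*w),
\end{equation}
with $w,z:\R^3\to\C^2$. These are the Euler--Lagrange equations for minimizing $\|v\|_{H^1}^2$ under the constraint $Dw=vw$, $w\neq0$. The multiplier is $z$. There are two main difficulties.

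The first is to show that the constraint can be met at all. We use the correctors of periodic homogenization \cite{BLP}. A rapidly oscillating real potential with four suitably chosen frequencies acts, at fourth order, like an imaginary potential. Thus real potentials can imitate a disc of complex potentials centered at an imaginary one with a zero mode. A winding number then gives an exact zero mode for a real potential.

The second is that the constraint is degenerate. A minimizer might be abnormal, meaning that $\re(z^*w)=0$ replaces the last equation in \eqref{eq:static}. As in optimal control \cite{AS,Aru}, an abnormal minimizer satisfies a second-order condition with finite index. Testing it at high frequency shows that the spatial stress tensor of the Dirac field vanishes. The compatibility condition for $w$ and $z$ then becomes the Gauss equation of a spacelike hypersurface in Minkowski space with metric $|z^*w|\,\mathrm{d}x^2$, as in the spinor representation of hypersurfaces \cite{Fr,BGM}. Such a hypersurface cannot be positively curved, which rules out a maximum of $|z^*w|$. We derive the required identity directly.

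\subsection{Some open problems}
The following questions are left open.

\smallskip
$\bullet$ Does some solution with compactly supported data fail to scatter?

\smallskip
$\bullet$ Are there stationary solutions with arbitrarily fast polynomial decay?

\smallskip
$\bullet$ Is the least energy solution unstable, and does it have a discrete symmetry?

\subsection{Organization}
Section \ref{S:pre} fixes the notation and collects facts on the stationary Dirac operator. Theorem \ref{thm:zero} is proved in Section \ref{S:zero}, and Theorem \ref{thm:main} in Section \ref{S:main}.

\section{Preliminaries}\label{S:pre}
\subsection{Notation and conventions}\label{SS:notation}
Repeated indices $a,b,\dots,f\in\{1,2,3\}$ are summed. The Pauli matrices satisfy $\sigma_a\sigma_b=\delta_{ab}I+i\epsilon_{abc}\sigma_c$, with $\sigma_3=\mathrm{diag}(1,-1)$. Up to a unitary change of basis, the Dirac matrices are
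\[
\gamma^0=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad \gamma^a=\begin{pmatrix}0&\sigma_a\\-\sigma_a&0\end{pmatrix}.
\]
For $y,y'\in\C^2$, set $\det(y,y')=y_1y_2'-y_2y_1'$ and $Jy=(-\bar y_2,\bar y_1)$. Then $J$ is antilinear, and for every $2\times2$ matrix $M$ we have
\begin{equation}\label{eq:J}
\begin{gathered}
J^2=-I,\qquad J\sigma_a=-\sigma_aJ,\qquad (Jy)^*y'=\det(y,y'),\\
\det(My,y')+\det(y,My')=\tr M\,\det(y,y').
\end{gathered}
\end{equation}
We write $\|\cdot\|_p$ for the $L^p$ norm and $\|v\|_{H^1}^2=\|\nabla v\|_2^2+\|v\|_2^2$. Let
\[
X=\dot H^{1/2}(\R^3;\C^2)\subset L^3,\qquad X'=\dot H^{-1/2}(\R^3;\C^2)\supset L^{3/2}.
\]
These spaces are paired, in either order, by $\langle y,y'\rangle=\int y^*y'\dd x$. The operator $D$ is unitary from $X$ to $X'$ and from $\dot H^1$ to $L^2$. It satisfies $\langle y,Dy'\rangle=-\langle Dy,y'\rangle$, and $D^{-1}$ is convolution with $\sigma\cdot x/(4\pi|x|^3)$. Finally, we put $L_v=D-v$.

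\subsection{Estimates for the stationary Dirac operator}

\begin{lemma}\label{lem:compact}
Let $v\in L^3$ and $g\in L^{3/2}$.
\begin{enumerate}
\item Multiplication by $v$ is compact from $L^3$ to $X'$, with norm $\lesssim\|v\|_3$. Hence $L_v:X\to X'$ is Fredholm of index zero.
\item If $k\neq0$, then $\sin(\lambda k\cdot x)g\to0$ in $X'$ as $\lambda\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bound follows from H\"older's inequality. By Rellich's theorem and duality, $L^2(B)$ embeds compactly in $X'$ for every ball $B$. This proves the remaining claims for $v,g\in C_c^\infty$, and the general case follows by density.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $v\in H^1$ and let $w\in X$ satisfy $Dw=\pm vw$. Then $w\in H^1\cap W^{1,6}$, so $w$ is continuous and tends to zero at infinity. Moreover,
\begin{equation}\label{est:H1}
\|w\|_{H^1}\lesssim\|v\|_{H^1}\|w\|_3.
\end{equation}
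\end{lemma}
\begin{proof}
We have $\|\nabla w\|_2=\|vw\|_2\leq\|v\|_6\|w\|_3$ and $\|w\|_2\lesssim\|vw\|_{6/5}\leq\|v\|_2\|w\|_3$. Next use $\|\nabla w\|_p\lesssim\|v\|_6\|w\|_q$ for $\frac1p=\frac16+\frac1q$, together with Sobolev embedding. Taking $q=6,12,\infty$ in turn gives $w\in W^{1,3}$, $W^{1,4}$ and $W^{1,6}$.
\end{proof}

We also need unique continuation, which is known for potentials in $L^{7/2}_{\rm loc}(\R^3)$.

\begin{lemma}[\cite{Jerison}]\label{lem:UCP}
Let $v\in L^6(\R^3)$ and let $w\in H^1$ satisfy $Dw=vw$. If $w$ vanishes on a nonempty open set, then $w=0$.
\end{lemma}

\subsection{Hidden structures within the stationary system}

\begin{lemma}\label{lem:reduce}
Write $\psi=(\psi_1,\psi_2)\in\C^2\times\C^2$, and set $w=\psi_1-i\psi_2$ and $z=\psi_1+i\psi_2$. A time-independent pair $(\psi,v)$ solves \eqref{eq:DKG} if and only if $(w,z,v)$ solves \eqref{eq:static}. Also, $|\psi|^2=\frac12(|w|^2+|z|^2)$.
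\end{lemma}
\begin{proof}
The Dirac equation reads $-iD\psi_2=v\psi_1$ and $iD\psi_1=v\psi_2$. This is equivalent to $Dw=vw$ and $Dz=-vz$. The source is $|\psi_1|^2-|\psi_2|^2=\re(z^*w)$.
\end{proof}

By \eqref{eq:J}, for real $v$ the map $J$ exchanges the kernels of $D-v$ and $D+v$. Also
\[
\langle Jy,Dy\rangle=\langle JDy,y\rangle=\int\det(Dy,y)\dd x=-\langle Jy,Dy\rangle,
\]
and $(Jy)^*y=0$. Therefore
\begin{equation}\label{eq:antisym}
\langle Jy,L_vy\rangle=0\qquad\text{for all }y\in X,\ v\in L^3.
\end{equation}
To solutions of $Dw=vw$ and $Dz=-vz$ with $v$ real, we associate the tensor
\begin{equation}\label{eq:T}
T_{ab}=z^*\sigma_a\partial_bw-\partial_bz^*\,\sigma_aw,\qquad\text{which satisfies}\quad T_{aa}=2v\,z^*w.
\end{equation}

\section{Proof of Theorem \ref{thm:zero}}\label{S:zero}
\subsection{Periodic correctors}
Consider the frequencies
\[
k_1=(1,0,0),\quad k_2=(0,1,0),\quad k_3=(1,0,1),\quad k_4=(-2,-1,-1),
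\]
and the real trigonometric polynomial
\[
p(x)=2\cos(k_1\cdot x)+2\cos(k_2\cdot x)+2\cos(k_3\cdot x)+2\sin(k_4\cdot x).
\]
Its Fourier coefficients are $\hat p(\pm k_j)=1$ for $j\leq3$ and $\hat p(\pm k_4)=\mp i$. We have $\sum k_j=0$ and $\det(k_1,k_2,k_3)=1$. So every integer relation among the $k_j$ is a multiple of $\sum k_j=0$.

Let $\Av$ denote the mean of a periodic function. On trigonometric polynomials, let $D^{-1}$ multiply the mode $e^{il\cdot x}$ by $-i\sigma\cdot l/|l|^2$ if $l\neq0$, and by $0$ if $l=0$. Define matrix-valued polynomials by $U_0=I$ and $U_n=D^{-1}(pU_{n-1})$. Then
\begin{equation}\label{eq:cell}
DU_n=pU_{n-1}-\Av(pU_{n-1}).
\end{equation}

\begin{lemma}\label{lem:cell}
We have $\Av(pU_n)=0$ for $n=0,1,2$, and $\Av(pU_3)=\frac{2i}{9}I$.
\end{lemma}
\begin{proof}
The case $n=0$ is clear. For $n=1$, the terms with frequencies $l$ and $-l$ cancel. For $n=2$, no three of the vectors $\pm k_j$ sum to zero. For $n=3$,
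\[
\Av(pU_3)=-i\sum\hat p(l_1)\hat p(l_2)\hat p(l_3)\hat p(l_4)\,
\frac{(\sigma\cdot l_4)(\sigma\cdot(l_1+l_2))(\sigma\cdot l_1)}{|l_4|^2|l_1+l_2|^2|l_1|^2},
\]
where $l_i\in\{\pm k_j\}$, $\sum l_i=0$ and $l_1+l_2\neq0$. Reversing the order of $l_1,\dots,l_4$ exchanges $l_1$ with $l_4$ and changes the sign of $l_1+l_2$. We average the two expressions and use
\[
(\sigma\cdot l)(\sigma\cdot l')(\sigma\cdot l'')-(\sigma\cdot l'')(\sigma\cdot l')(\sigma\cdot l)=2i\det(l,l',l'')I.
\]
Since $\det(l_4,l_1+l_2,l_1)=\det(l_1,l_2,l_3)$, this yields
\[
\Av(pU_3)=\sum\hat p(l_1)\hat p(l_2)\hat p(l_3)\hat p(l_4)\,\frac{\det(l_1,l_2,l_3)}{|l_1|^2|l_1+l_2|^2|l_4|^2}\,I.
\]
If the $l_i$ cancel in pairs, the determinant is zero. Otherwise $l_i=\pm k_{\pi(i)}$, with a common sign and a permutation $\pi$, and the determinant is $\pm\sgn\pi$. Hence $\Av(pU_3)=-2i\Sigma I$, where
\[
\Sigma=\sum_{\pi}\frac{\sgn\pi\;\beta_{\pi(1)}\beta_{\pi(4)}}{|k_{\pi(1)}+k_{\pi(2)}|^2},\qquad \beta_j=|k_j|^{-2}.
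\]
Grouping the permutations by the partition $\{\pi(1),\pi(2)\}\cup\{\pi(3),\pi(4)\}$ gives
\[
\frac\Sigma2=\frac{(\beta_1-\beta_2)(\beta_4-\beta_3)}{|k_1+k_2|^2}+\frac{(\beta_1-\beta_3)(\beta_2-\beta_4)}{|k_1+k_3|^2}+\frac{(\beta_1-\beta_4)(\beta_3-\beta_2)}{|k_1+k_4|^2}.
\]
Here $\beta=(1,1,\frac12,\frac16)$, and the denominators are $2,5,3$. The right-hand side is $0+\frac1{12}-\frac5{36}=-\frac1{18}$, so $\Sigma=-\frac19$.
\end{proof}

\subsection{Existence of a zero mode}
\begin{proof}[Proof of Theorem \ref{thm:zero} (i)]
Fix a real even function $\varphi\in C_c^\infty(\R^3)$, $\varphi\neq0$, and set
\[
M(\zeta)=D-\zeta\varphi^4:\dot H^1\to L^2,\qquad\zeta\in\C.
\]

\textbf{Step 1.} An imaginary potential with a zero mode.
The operator $\varphi^2D^{-1}\varphi^2$ on $L^2$ is compact, skew-adjoint and nonzero. So it has an eigenvalue $1/\zeta_0$ with $\zeta_0\in i\R$. If $g$ is an eigenfunction, then $D^{-1}(\varphi^2g)$ is a nonzero element of $\ker M(\zeta_0)$. The substitution $x\mapsto-x$ changes $\zeta_0$ into $-\zeta_0$, so we may assume $\im\zeta_0>0$.

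Since $M(\zeta)=(I-\zeta\varphi^4D^{-1})D$ and $\varphi^4D^{-1}$ is compact, $M(\zeta)$ is Fredholm of index zero. It is invertible except on a discrete set. Split $\dot H^1$ and $L^2$ orthogonally along the kernel and the range of $M(\zeta_0)$. Choose a small closed disc $\mathbb B\subset\{\im\zeta>0\}$ centered at $\zeta_0$, on which the block from $(\ker M(\zeta_0))^\perp$ to $\operatorname{ran}M(\zeta_0)$ is invertible. Its Schur complement is a finite square matrix. The determinant $d_0(\zeta)$ of this matrix is holomorphic and vanishes exactly where $M(\zeta)$ has a kernel. After shrinking $\mathbb B$, its only zero is $\zeta_0$. Thus $d_0$ has a nonzero winding number on $\partial\mathbb B$.

\textbf{Step 2.} Approximation by real potentials.
For $\zeta\in\mathbb B$ and $0<\delta<1$, define
\[
\theta=\big(\tfrac92\im\zeta\big)^{1/4}\varphi,\qquad
v=(\re\zeta)\varphi^4+\delta^{-3}\theta\,p(x/\delta^4),\qquad
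U=\sum_{n=0}^4\delta^n\theta^nU_n(x/\delta^4).
\]
The potential $v$ is real and lies in $C_c^\infty$. We compute $(D-v)U$ with \eqref{eq:cell}. Derivatives falling on $\theta$ contribute $O(\delta)$, and we get
\begin{align*}
(D-v)U&=\sum_{n=1}^4\delta^{n-4}\theta^n\big(pU_{n-1}-\Av(pU_{n-1})\big)-\sum_{n=0}^4\delta^{n-3}\theta^{n+1}pU_n\\
&\qquad-(\re\zeta)\varphi^4I+O(\delta)\\
&=-\zeta\varphi^4I+O(\delta),
\end{align*}
by Lemma \ref{lem:cell}. Also $U=I+O(\delta)$. These errors are uniform in $x$ and $\zeta$, and they are supported in $\operatorname{supp}\varphi$. Therefore, for $y\in\dot H^1$,
\[
(D-v)(Uy)=\sigma_aU\partial_ay+\big((D-v)U\big)y=M(\zeta)y+R_\delta(\zeta)y,
\]
where $R_\delta(\zeta):\dot H^1\to L^2$ is continuous in $\zeta$ and has norm $O(\delta)$.

\textbf{Step 3.} The winding number.
For small $\delta$, the determinant $d_\delta$ of the Schur complement of $M+R_\delta$ is defined and continuous on $\mathbb B$. It converges uniformly to $d_0$ as $\delta\to0$. So it has a nonzero winding number on $\partial\mathbb B$, and it vanishes at some $\zeta\in\mathbb B$. For this $\zeta$ there is $y\neq0$ with $(D-v)(Uy)=0$. The matrix $U$ is invertible at each point and $U-I\in C_c^\infty$, so $w=Uy$ is a nonzero element of $\dot H^1$. Finally $w=D^{-1}(vw)\in L^2$, because $vw\in L^{6/5}$.
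\end{proof}

\subsection{Absence of zero modes under a reflection symmetry}
The argument is a form of reflection positivity.
\begin{proof}[Proof of Theorem \ref{thm:zero} (ii)]
The equation is covariant under translations, and under rotations combined with the action of $SU(2)$. So we may assume that $v$ is even in $x_3$. The function $\tilde w(x)=\sigma_3w(x_1,x_2,-x_3)$ solves $D\tilde w=-v\tilde w$. Hence the vector field $\tilde w^*\sigma w\in W^{1,1}$ has divergence
\[
(D\tilde w)^*w+\tilde w^*Dw=0.
\]
Its flux through $\{x_3=0\}$ therefore vanishes. This flux equals $\int_{\{x_3=0\}}|w|^2$. Thus $w$ has zero trace on the plane, and the functions $w1_{\{\pm x_3>0\}}$ are $H^1$ solutions. Both vanish by Lemma \ref{lem:UCP}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{S:main}
\subsection{Variational setting}
Define
\[
\mathcal Z=\{v\in H^1(\R^3;\R):\ L_v\text{ has a nonzero kernel in }X\},\qquad \mu=\inf_{v\in\mathcal Z}\|v\|_{H^1}^2.
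\]
By Theorem \ref{thm:zero} (i), the set $\mathcal Z$ is not empty. It does not contain $0$.

\begin{lemma}\label{lem:min}
The infimum $\mu$ is attained. In particular, $\mu>0$.
\end{lemma}
\begin{proof}
Take a minimizing sequence $v_n$, and $w_n\in\ker L_{v_n}$ with $\|w_n\|_3=1$. By \eqref{est:H1}, $w_n$ is bounded in $H^1$. Lions' lemma \cite[Lemma I.1]{Lions} says that a bounded sequence in $H^1(\R^3)$ tends to zero in $L^3$ if its $L^2$ norms on unit balls tend to zero uniformly. So after translations and extraction, $w_n\rightharpoonup w\neq0$ and $v_n\rightharpoonup v$ in $H^1$. Local compactness gives $L_vw=0$. Hence $v\in\mathcal Z$ and $\|v\|_{H^1}^2\leq\mu$.
\end{proof}

The main part of Theorem \ref{thm:main} is the following multiplier rule.

\begin{proposition}\label{pro:mult}
Let $v\in\mathcal Z$ satisfy $\|v\|_{H^1}^2=\mu$, and let $0\neq w\in\ker L_v$. Then there is $z\in X$ such that $(w,z,v)$ solves \eqref{eq:static}.
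\end{proposition}

\subsection{Key lemmas}
In this subsection $v\in H^1$ is real, and $w,z\in X$ satisfy
\begin{equation}\label{eq:abnormal}
Dw=vw,\qquad Dz=-vz,\qquad \re(z^*w)=0,\qquad w\neq0.
\end{equation}
By Lemma \ref{lem:reg}, $w,z\in H^1\cap W^{1,6}$. Since $L_v$ has index zero and $C_c^\infty$ is dense in $X'$, we can fix an operator
\begin{equation}\label{eq:K}
\mathcal Ky=\sum_{j=1}^r\langle\alpha_j,y\rangle\alpha_j',\qquad\alpha_j,\alpha_j'\in C_c^\infty(\R^3;\C^2),
\end{equation}
such that $L_v+\mathcal K:X\to X'$ is invertible. Let $G$ be the inverse, and define a quadratic form on real functions $h\in C_c^\infty$ by
\[
q(h)=\re\langle hz,G(hw)\rangle.
\]
First, we show that at high frequency $q$ measures the tensor \eqref{eq:T}.

\begin{lemma}\label{lem:symbol}
Let $\chi\in C_c^\infty$ be real, let $|k|=1$, and put $h_\lambda=\chi\cos(\lambda k\cdot x)$. Then
\[
\lim_{\lambda\to\infty}\lambda^2q(h_\lambda)=\frac12\int\chi^2\,\re T_{ab}\,k_ak_b\dd x.
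\]
\end{lemma}
\begin{proof}
Write $s_\lambda=\sin(\lambda k\cdot x)$ and $\kappa=\sigma\cdot k$, so that $\kappa^2=I$. For $y\in\{w,z\}$ we have $D(s_\lambda\chi\kappa y)=\lambda h_\lambda y+s_\lambda D(\chi\kappa y)$. Therefore
\begin{equation}\label{eq:ylambda}
y_\lambda:=\lambda D^{-1}(h_\lambda y)=s_\lambda\chi\kappa y-D^{-1}\big(s_\lambda D(\chi\kappa y)\big).
\end{equation}
The last term tends to zero in $X$ by Lemma \ref{lem:compact} (ii). In particular, $w_\lambda$ and $z_\lambda$ tend to zero weakly in $L^3$.

With $B=v-\mathcal K$, we have $G=D^{-1}+D^{-1}BD^{-1}+D^{-1}BGBD^{-1}$. Hence
\begin{equation}\label{eq:three}
\lambda^2\langle h_\lambda z,G(h_\lambda w)\rangle=\langle\lambda h_\lambda z,w_\lambda\rangle-\langle z_\lambda,Bw_\lambda\rangle-\langle B^*z_\lambda,GBw_\lambda\rangle.
\end{equation}
Both $B$ and $B^*$ are compact from $L^3$ to $X'$, so the third term tends to zero. The second term is $-\int s_\lambda^2\chi^2v\,z^*w\dd x+o(1)$, and its real part is $o(1)$ by \eqref{eq:abnormal}.

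For the first term, \eqref{eq:ylambda} gives
\[
\langle\lambda h_\lambda z,w_\lambda\rangle=\frac\lambda2\int\sin(2\lambda k\cdot x)\,\chi^2z^*\kappa w\dd x+\langle z_\lambda,s_\lambda D(\chi\kappa w)\rangle.
\]
Since $\chi^2z^*\kappa w\in W^{1,1}$, the first summand tends to zero by an integration by parts and the Riemann--Lebesgue lemma. The second tends to $\frac12\langle\chi z,\kappa D(\kappa\chi w)\rangle$. As $\kappa\sigma_a\kappa=2k_a\kappa-\sigma_a$, this limit equals
\[
\langle\chi z,\kappa\,k\cdot\nabla(\chi w)\rangle-\frac12\langle\chi z,D(\chi w)\rangle=\frac12\int\chi^2T_{ab}k_ak_b\dd x-\frac14\int\chi^2T_{aa}\dd x.
\]
Here we integrated half of each term by parts, which cancels the derivatives of $\chi$. Finally, $\re T_{aa}=0$ by \eqref{eq:T} and \eqref{eq:abnormal}.
\end{proof}

Second, we prove a rigidity statement.

\begin{lemma}\label{lem:rigid}
If $\re(T_{ab}+T_{ba})=0$ almost everywhere, then $z$ is a constant complex multiple of $Jw$.
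\end{lemma}
\begin{proof}
Write $z=Jw'$, so that $Dw'=vw'$. Let $W$ be the matrix with columns $w'$ and $w$. By \eqref{eq:J} and \eqref{eq:abnormal}, we have $\det W=z^*w=iP$ with $P$ real, and
\begin{equation}\label{eq:Tdet}
T_{ab}=\det(w',\sigma_a\partial_bw)+\det(\sigma_a\partial_bw',w).
\end{equation}

\textbf{Step 1.} An identity on the open set $\{P\neq0\}$.
Put $\ell=\frac12\log|P|$ and $\Omega_b=(\partial_bW)W^{-1}\in L^6_{\rm loc}$. Since $\tr\Omega_b=2\partial_b\ell$, we can write
\[
\Omega_b=(\partial_b\ell)I+\omega_{bc}\sigma_c
\]
with a complex $3\times3$ matrix $\omega$. The equation $DW=vW$ means $\sigma_b\Omega_b=vI$. Its traceless part is $\partial_d\ell+i\epsilon_{bcd}\omega_{bc}=0$. Thus
\[
\omega=S+iA,\qquad S\text{ symmetric},\qquad A_{bc}=\tfrac12\epsilon_{bcd}\partial_d\ell.
\]
By \eqref{eq:J} and \eqref{eq:Tdet}, $T_{ab}=\tr(\sigma_a\Omega_b)\det W=2iP\omega_{ba}$. So the hypothesis says that $S$ is real.

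Mixed derivatives of $W$ commute, which gives $\partial_a\Omega_b-\partial_b\Omega_a=[\Omega_a,\Omega_b]$ in the sense of distributions. The $\sigma_e$ component of this identity is
\[
\partial_a\omega_{be}-\partial_b\omega_{ae}=2i\epsilon_{cde}\omega_{ac}\omega_{bd}.
\]
Multiplying by $\frac12\epsilon_{abf}$, we get $\epsilon_{abf}\partial_a\omega_{be}=2i(\cof\omega)_{fe}$, where $\cof$ is the cofactor matrix. The imaginary part of the left-hand side is $\frac12(\delta_{ef}\Delta\ell-\partial_e\partial_f\ell)$. The cofactor matrix is quadratic, so $\re\cof\omega=\cof S-\cof A$, and $\cof A=\frac14\nabla\ell\otimes\nabla\ell$. We arrive at
\begin{equation}\label{eq:Gauss}
(\Delta\ell)I-\nabla^2\ell+\nabla\ell\otimes\nabla\ell=4\cof S.
\end{equation}
Since $S,\nabla\ell\in L^6_{\rm loc}$, the trace of \eqref{eq:Gauss} gives $\Delta\ell\in L^3_{\rm loc}$, and then $\ell\in W^{2,3}_{\rm loc}$. Moreover $\det\cof S=(\det S)^2\geq0$. So the left-hand side of \eqref{eq:Gauss} is negative definite only on a null set.

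\textbf{Step 2.} The function $P$ vanishes identically.
We use the Aleksandrov--Bony argument. Suppose $P\not\equiv0$. As $P$ is continuous and tends to zero at infinity, the open set $O=\{|P|>\frac12\max|P|\}$ lies in a ball $\{|x|\leq R\}$. The function $\ell$ is in $W^{2,3}$ near $\overline O$, and $\max_{\overline O}\ell>\max_{\partial O}\ell$. Choose $\tau>0$ so small that $\tau(1+R)^2<2$ and that $\tilde\ell=\ell+\frac\tau2|x|^2$ still satisfies $\max_{\overline O}\tilde\ell>\max_{\partial O}\tilde\ell$.

Let $\ell_j$ be mollifications of $\tilde\ell$. They converge uniformly and in $W^{2,3}(O)$. There is $0<\delta\leq\tau$ such that, for large $j$ and all $|\xi|\leq\delta$, the maximum of $\ell_j-\xi\cdot x$ over $\overline O$ is attained in $O$. Hence $\nabla\ell_j$ maps
\[
\Gamma_j=\{x\in O:\ \nabla^2\ell_j\leq0,\ |\nabla\ell_j|\leq\delta\}
\]
onto the ball of radius $\delta$. The area formula gives $\int_{\Gamma_j}|\det\nabla^2\ell_j|\dd x\geq\frac43\pi\delta^3$. These determinants converge in $L^1(O)$, so the measure of $\Gamma_j$ stays bounded below.

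Pass to a subsequence along which the first and second derivatives converge almost everywhere. The points lying in infinitely many $\Gamma_j$ form a set of positive measure. Almost everywhere on this set, $\nabla^2\ell\leq-\tau I$ and $|\nabla\ell|\leq\tau(1+R)$. There the left-hand side of \eqref{eq:Gauss} is at most $(-2\tau+\tau^2(1+R)^2)I<0$, which contradicts Step 1.

\textbf{Step 3.} Conclusion.
Now $\det W\equiv0$. On a ball where $w$ has no zero, $w'=\alpha w$ with a scalar function $\alpha\in W^{1,6}$. The equation for $w'$ and \eqref{eq:Tdet} give
\[
(\sigma\cdot\nabla\alpha)w=0,\qquad T_{ab}=\det(\sigma_aw,w)\,\partial_b\alpha.
\]
Fix a point where these relations and the hypothesis hold. By covariance under $SU(2)$, we may assume that $w=(w_1,0)$ there. The first relation then says $\nabla\alpha=\nu\,(1,i,0)$ for some $\nu\in\C$. The second gives
\[
T_{ab}\xi_a\xi_b=-\nu w_1^2(\xi_1+i\xi_2)^2,\qquad\xi\in\R^3.
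\]
The real part vanishes for all $\xi$, so $\nu=0$. Thus $\alpha$ is constant on the ball, and $w'=\alpha w$ on $\R^3$ by Lemma \ref{lem:UCP}. Hence $z=\bar\alpha Jw$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:mult}}
\begin{proof}
Normalize $\|w\|_X=1$.

\textbf{Step 1.} Penalization.
For real $u\in H^1$ and $y\in X$ with $\|y-w\|_X\leq\frac12$, define
\[
F_n(u,y)=\tfrac12\|u\|_{H^1}^2+\tfrac12\|u-v\|_{H^1}^2+\tfrac12\|y-w\|_X^2+\tfrac n2\|L_uy\|_{X'}^2.
\]
By local compactness, $(u,y)\mapsto L_uy$ is weakly sequentially continuous. So $F_n$ has a minimizer $(u_n,y_n)$, and $F_n(u_n,y_n)\leq F_n(v,w)=\frac\mu2$. Any weak limit point $(u,y)$ has $L_uy=0$ and $y\neq0$, hence $\|u\|_{H^1}^2\geq\mu$. It follows that $\liminf\|u_n\|_{H^1}^2\geq\mu$. Inserting this into $F_n\leq\frac\mu2$ shows that $u_n\to v$ in $H^1$ and $y_n\to w$ in $X$. In particular $\|y_n-w\|_X<\frac12$ for large $n$.

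Put $z_n=n|\nabla|^{-1}L_{u_n}y_n\in X$. The vanishing of the first variation reads
\begin{equation}\label{eq:first}
(1-\Delta)(2u_n-v)=\re(z_n^*y_n),\qquad (D+u_n)z_n=|\nabla|(y_n-w),
\end{equation}
and \eqref{eq:antisym} gives
\begin{equation}\label{eq:orth}
(Jy_n,z_n)_X=0.
\end{equation}
Next, let $h\in H^1$ be real and let $\eta\in X$ satisfy $L_{u_n}\eta=hy_n$. Then
\[
L_{u_n+sh}(y_n+s\eta)=L_{u_n}y_n-s^2h\eta.
\]
The coefficient of $s^2$ in $F_n(u_n+sh,y_n+s\eta)$ is nonnegative, that is,
\begin{equation}\label{eq:second}
\re\langle hz_n,\eta\rangle\leq\|h\|_{H^1}^2+\tfrac12\|\eta\|_X^2.
\end{equation}

If $z_n$ has a bounded subsequence in $X$, a weak limit $z$ solves \eqref{eq:static} by \eqref{eq:first}, and the proof is finished. So we assume $\|z_n\|_X\to\infty$ and look for a contradiction.

\textbf{Step 2.} The abnormal multiplier.
Along a subsequence, $\hat z_n=z_n/\|z_n\|_X$ converges weakly to some $z\in X$. By \eqref{eq:first}, $D\hat z_n=-v\hat z_n+o(1)$ in $X'$. So the convergence is strong by Lemma \ref{lem:compact} (i). Dividing \eqref{eq:first} and \eqref{eq:orth} by $\|z_n\|_X$, we find that \eqref{eq:abnormal} holds, and that
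\begin{equation}\label{eq:nontrivial}
\|z\|_X=1,\qquad (Jw,z)_X=0.
\end{equation}

\textbf{Step 3.} The form $q$ has finite positive index.
Let $r$ be as in \eqref{eq:K}. We claim that $q$ is not positive definite on any real subspace $\Pi\subset C_c^\infty$ of dimension $2r+1$.

For large $n$, the inverse $G_n=(L_{u_n}+\mathcal K)^{-1}$ exists, and $G_n\to G$ in norm. The condition $\mathcal KG_n(hy_n)=0$ amounts to at most $2r$ real linear equations for $h$. So it has a solution $h_n\in\Pi$ with $\|h_n\|_{H^1}=1$. The functions $\eta_n=G_n(h_ny_n)$ are bounded in $X$ and satisfy $L_{u_n}\eta_n=h_ny_n$. By \eqref{eq:second},
\[
\re\langle h_n\hat z_n,G_n(h_ny_n)\rangle\lesssim\|z_n\|_X^{-1}.
\]
A limit point $h\in\Pi$ of $h_n$ is nonzero and has $q(h)\leq0$. This proves the claim.

\textbf{Step 4.} The contradiction.
Suppose that, for some unit vector $k$, the function $\re T_{ab}k_ak_b$ is positive on a set of positive measure. Choose $2r+1$ Lebesgue points in this set. Around them we can find real $\chi_j\in C_c^\infty$, with disjoint supports, such that $\int\chi_j^2\re T_{ab}k_ak_b\dd x>0$. Apply Lemma \ref{lem:symbol} to the linear combinations of the $\chi_j$. For large $\lambda$, it shows that $q$ is positive definite on the span of the functions $\chi_j\cos(\lambda k\cdot x)$. This is excluded by Step 3.

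Using a countable dense set of $k$, we conclude that the symmetric part of $\re T$ is negative semidefinite almost everywhere. Its trace is zero by \eqref{eq:T} and \eqref{eq:abnormal}, so it vanishes. Lemma \ref{lem:rigid} now shows that $z$ is a multiple of $Jw$, which contradicts \eqref{eq:nontrivial}.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}
Lemma \ref{lem:min} and Proposition \ref{pro:mult} provide a solution $(w,z,v)$ of \eqref{eq:static} with $\|v\|_{H^1}^2=\mu>0$. The third equation forces $z\neq0$. By Lemma \ref{lem:reduce}, we obtain a stationary solution of \eqref{eq:DKG} with both fields nonzero.

\textbf{Step 1.} Regularity and decay.
By Lemma \ref{lem:reg}, $w,z\in H^1\cap L^\infty$. If $w,z\in H^s\cap L^\infty$ with $s\geq1$, then \eqref{eq:static} gives $v\in H^{s+2}$, and then $w,z\in H^{s+1}$. So all three functions lie in every $H^s$.

Let $m(R)=\sup_{|x|\geq R}|w(x)|$. In the formula $w=D^{-1}(vw)$, split the integral at $|x'|=R/2$. The function $|x|^{-2}$ is in $L^{6/5}$ on the unit ball and in $L^2$ outside it. Hence
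\[
m(R)\lesssim R^{-2}\|vw\|_1+\big(\|v\|_{L^2(|x|>R/2)}+\|v\|_{L^6(|x|>R/2)}\big)\,m(R/2).
\]
For large $R$ this gives $m(R)\leq CR^{-2}+\frac18m(R/2)$, and iteration yields $m(R)\lesssim R^{-2}$. The same bound holds for $z$. Since $v$ is the convolution of $\re(z^*w)$ with $e^{-|x|}/(4\pi|x|)$, we obtain \eqref{est:decay}.

\textbf{Step 2.} Proof of (i).
Free Dirac waves and free Klein-Gordon waves with finite charge, respectively finite energy, tend to zero weakly in $L^2$ as $t\to\pm\infty$. So they cannot approach a nonzero time-independent function in $L^2$.

\textbf{Step 3.} Proof of (ii) and (iii).
Let $(\tilde\psi,\tilde v)$ be any nonzero stationary solution in $H^1\times H^1$, with components $\tilde w,\tilde z$ as in Lemma \ref{lem:reduce}. Then $\tilde\psi\neq0$, since otherwise $\tilde v=0$ as well. So one of $\tilde w$ and $J\tilde z$ is a nonzero element of $\ker L_{\tilde v}$. Theorem \ref{thm:zero} (ii) now gives (iii).

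The first term in \eqref{eq:energy} vanishes on stationary solutions. So the energy of $(\tilde\psi,\tilde v)$ is $\frac12\|\tilde v\|_{H^1}^2\geq\frac\mu2$, with equality for our solution. Finally, $(sw,s^{-1}z,v)$ solves \eqref{eq:static} for every $s>0$. Its charge $\frac12(s^2\|w\|_2^2+s^{-2}\|z\|_2^2)$ takes every value in $[\|w\|_2\|z\|_2,\infty)$. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}\label{rem:massless}
If the mass term is deleted from the second equation of \eqref{eq:DKG}, every smooth stationary solution with $\psi\in H^1$ and $v\in\dot H^1$ is zero. Indeed $\partial_aT_{ab}=2z^*w\,\partial_bv$, so the integrable tensor
\[
\Theta_{ab}=\tfrac12\re T_{ab}+\partial_av\,\partial_bv-\tfrac12\delta_{ab}|\nabla v|^2
\]
is divergence free. Testing with cut-offs of the vector field $x$ gives
\[
0=\int\Theta_{aa}\dd x=\tfrac12\|\nabla v\|_2^2.
\]
Hence $v=0$, and then $\psi=0$.
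\end{remark}

\end{document}
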